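\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\negl}{O(d^{-\infty})}
\newcommand{\uloc}[1]{\Vert #1\Vert_{\mathrm{ul}}}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[The Landau Hamiltonian and its spectrum]{Characterization of the Landau Hamiltonian by its spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The energies of a planar particle in a constant magnetic field $b$ are the infinitely degenerate Landau levels $b(2n+1)$. We show that no non-zero bounded potential leaves this set unchanged. No decay, periodicity, smoothness, smallness or sign is assumed. In fact the positions of the levels are not needed: if the number of distinct spectral values below $E$ is at most $E/(2b)+o(\sqrt E)$, then the potential is constant. The same condition forces a variable magnetic field to be constant, provided it is bounded in modulus by $b$, or is almost periodic with mean $b$. The proof combines the scarcity of spectral values with finite propagation speed, and shows that certain short-time transition amplitudes have one-sided Fourier spectrum. An example shows that the potential has to be bounded.
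\end{abstract}

\maketitle

\section{Introduction}
The broadening of Landau levels by inhomogeneities is basic to the physics of two-dimensional electrons. The corresponding inverse problem asks whether an inhomogeneous system can have a spectrum as degenerate as that of the homogeneous one. This is the magnetic counterpart of Ambarzumyan's problem \cite{Amb}, and of the question whether the round sphere is the only maximally degenerate one \cite{Zel}. The answers known to us all require some decay, periodicity or sign of the perturbation. Here we answer the question for arbitrary bounded potentials.

We consider on $L^2(\R^2)$ the operator
\begin{equation}\label{H}
H=(-i\nabla-A)^2+V,\qquad B=\partial_1A_2-\partial_2A_1,
\end{equation}
where $B$ and $V$ are real, bounded and measurable. For $B=b>0$ and $V=0$ this is the Landau Hamiltonian $H_b$, with spectrum $\{b(2n+1)\mid n=0,1,\dots\}$. There are reasons to doubt that this set determines $V$. The harmonic oscillator on the line has the same spectrum, and an infinite dimensional family of isospectral perturbations \cite{MT}. Moreover, the compression of $\cos(\eta\cdot x)$ to the $n$-th Landau level is proportional to the Laguerre polynomial $L_n(|\eta|^2/2b)$, so every excited level is blind, to first order, to certain frequencies. This is not an artifact of perturbation theory: Danilov \cite{Dan} has constructed, for each $n\geq1$, non-constant periodic potentials for which $b(2n+1)$ remains an eigenvalue of infinite multiplicity.

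Let $N(E)$ be the number of points of $\spec H$ in $(-\infty,E]$, counted \emph{without} multiplicity. That the degeneracy of $H_b$ is preserved can be expressed by any of the following conditions:
\begin{itemize}
\item[(S1)] $\spec H$ is a translate of $\spec H_b$,
\item[(S2)] $\spec H=\{E_0,E_1,\dots\}$ with $E_n=b(2n+1)+O(1)$, i.e., the levels are shifted individually, but not broadened,
\item[(S3)] $N(E)\leq E/(2b)+o(\sqrt E)$ as $E\to\infty$.
\end{itemize}
Each of these implies the next. Our main result (Prop.~\ref{main}) is that for $B=b$ even (S3) forces $V$ to be constant. In particular, for real $V\in L^\infty(\R^2)$,
\begin{equation}\label{amb}
\spec(H_b+V)=\spec H_b\quad\Longrightarrow\quad V=0.
\end{equation}
It need not be known in advance that the magnetic field is constant. This also follows from (S3), under either of the assumptions
\begin{itemize}
\item[(B1)] $|B|\leq b$ almost everywhere,
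\item[(B2)] $B$ is almost periodic in the sense of Bohr, and its mean lies in $[-b,b]$.
\end{itemize}

For continuous $V=O(|x|^{-1-\varepsilon})$, the implication \eqref{amb} follows from the cluster asymptotics of Korotyaev and Pushnitski \cite{KP} and of Pushnitski, Raikov and Villegas-Blas \cite{PRV}. These asymptotics were extended in \cite{LR} to asymptotically homogeneous long-range potentials. Klopp and Raikov \cite{KR} treated potentials of one sign. For periodic potentials and rational flux the spectrum is generically absolutely continuous \cite{Klo}, and the lowest band is flat only for constant $V$ if the flux is the reciprocal of an integer (see \cite[Thm.~1]{Dan}). On a generic torus carrying one flux quantum, rigidity for both fields was proved by Guillemin \cite{Gui} and by Eskin and Ralston \cite{ER}. A general bounded potential offers neither a trace formula nor a Bloch decomposition, and it need not be a small perturbation even at high energy.

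We use instead the amplitude for travelling a large distance $d$ in a time $\tau$ of order $1/d$. In Sect.~\ref{sec:causal} we show that under (S3) this amplitude, with the phase of the Landau propagator removed, has essentially one-sided Fourier spectrum in $\tau$. To first order, however, it is given by the integral of $V$ over a cyclotron arc. This is a real function of $\tau$, so its spectrum is symmetric. In Sect.~\ref{sec:main} we show that the two properties are compatible only for constant $V$.

\section{Notations and preliminaries}

Scalar products are linear in the second argument, $\Vert\cdot\Vert$ is the $L^2$-norm, and $D=-i\nabla$. We write $\widehat f(\eta)=\int e^{-i\eta\cdot x}f(x)\,dx$ and $J(x_1,x_2)=(-x_2,x_1)$. The letter $\e$ denotes a unit vector, and $d\e$ is arc length on the unit circle.

We take $A\in L^2_{\rm loc}$ and define $H$ by the closed form
$$\hh(u,v)=\ip{(D-A)u}{(D-A)v}+\ip u{Vv}.$$
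Vector potentials with the same $B$ give unitarily equivalent operators \cite{Lei}, so we may choose the gauge freely. By a dilation and the addition of a constant we can arrange that
\begin{equation}\label{norm}
b=1,\qquad V\geq0,
\end{equation}
and we do so in the proofs.

The diamagnetic inequality \cite{Sim} then gives $|e^{-tH}v|\leq e^{t\Delta}|v|$. Hence $|\ip u{e^{-tH}v}|\leq e^{-r^2/4t}\Vert u\Vert\Vert v\Vert$ when the supports of $u$ and $v$ are at distance greater than $r$. For non-negative self-adjoint operators this estimate is equivalent to finite propagation speed \cite{CS}: for all such $u,v,r$,
\begin{equation}\label{cos}
\ip u{\cos(t\sqrt H)v}=0\qquad(|t|\leq r).
\end{equation}
We need the following standard consequence. If $\Phi$ is entire and bounded on $[0,\infty)$, and $|\Phi(z)|\leq Ce^{r\sqrt{|z|}}$, then
\begin{equation}\label{PW}
\ip u{\Phi(H)v}=0.
\end{equation}
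Indeed, by the Paley--Wiener theorem $p\mapsto\Phi(p^2)$ has Fourier transform supported in $[-r,r]$. Multiply it by $\chi(\varepsilon p)$, where $\chi$ is even, $\chi(0)=1$ and $\widehat\chi\in C_c^\infty$, apply \eqref{cos} with a slightly larger $r$, and let $\varepsilon\to0$.

One-sidedness of a Fourier spectrum will be tested against the Laplace transforms of functions $h\in C_c^\infty(0,\infty)$,
\begin{equation}\label{htilde}
\widetilde h(s)=\int h(\xi)e^{-\xi s}\,d\xi=s^{-j}\int h^{(j)}(\xi)e^{-\xi s}\,d\xi\qquad(j=0,1,\dots).
\end{equation}
The restriction $\varphi(\lambda)=\widetilde h(i\lambda)$ is a Schwartz function on $\R$, all of whose moments vanish.

\section{Degeneracy, causality and one-sided spectra}\label{sec:causal}

The spectrum will enter only through the Riesz mean
$$S(\Lambda)=\sum_{E\in\spec H,\ E<\Lambda}\sqrt{\Lambda-E}\ \in[0,\infty],$$
where again multiplicities are ignored. This suggests a condition which is weaker still than (S3).

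\begin{definition}
The spectrum of $H$ is called {\bf $b$-sparse} if
$$\liminf_{\Lambda\to\infty}\ \frac1\Lambda\Bigl(S(\Lambda)-\frac{\Lambda^{3/2}}{3b}\Bigr)\leq0 .$$
\end{definition}

This property is unaffected by the addition of a constant to $H$, and a dilation turns it into $1$-sparseness. It implies that bounded intervals contain only finitely many spectral points. For the rest of the section we assume \eqref{norm} and that the spectrum is $1$-sparse. No condition on $B$ is needed here. We fix a sequence of lengths $d\to\infty$ such that
\begin{equation}\label{seq}
\Lambda=d^2/4,\qquad S(\Lambda)\leq d^3/24+o(d^2),
\end{equation}
and put $\delta=d^{-2/3}$. All limits are taken along this sequence, and $\negl$ means $O(d^{-j})$ for every $j$.

The next three propositions express the same fact for the resolvent, for the propagator, and for the propagator between boosted states. In the first, the spectrum below $\Lambda$ is removed by a Blaschke product, for which one factor per eigenvalue suffices whatever its multiplicity. The expansion of such a product at infinity produces $S(\Lambda)$, as it does in the trace formula of Zakharov and Faddeev \cite{ZF}. For the use of the Phragm\'en--Lindel\"of principle together with finite propagation speed, compare \cite{CS}.

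\begin{proposition}\label{res}
Let $u,v$ have norm at most one and supports at distance greater than $r>0$. Put $R(z)=\ip u{(H-z)^{-1}v}$ and
$$\beta(w)=\prod_{E\in\spec H,\ E<\Lambda}\frac{w-\sqrt{\Lambda-E}}{w+\sqrt{\Lambda-E}} .$$
Then $|\beta(w)R(\Lambda-w^2)|\leq3r^2e^{-r\re w}$ for $\re w\geq1/r$.
\end{proposition}

\begin{proposition}\label{scalar}
Fix $h\in C_c^\infty(0,\infty)$ and $K>0$. Then
\begin{equation}\label{scalareq}
\int_{-\delta}^\delta\widetilde h(id\tau)\,a(i\tau)\exp\Bigl(\frac{r^2}{4i\tau}+im\tau\Bigr)\ip u{e^{-i\tau H}v}\,d\tau=\negl,
\end{equation}
uniformly in the following data:
\begin{itemize}
\item[(2.1)] numbers $r,m$ with $|r-d|\leq Kd^{1/4}$ and $0\leq m\leq r^2/12+Kd^{2/3}$,
\item[(2.2)] functions $a$, holomorphic and bounded by $K$ on the disc $|t|\leq\delta$,
\item[(2.3)] vectors $u,v$ as in Prop.~\ref{res}.
\end{itemize}
\end{proposition}

For the third statement let $\theta(t)$ be either $1/(4t)$ or $\frac14\coth t$, and put
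\begin{equation}\label{G}
G(t)=e^{-d^2\theta(t)}\,e^{2d\theta(t)\,\e\cdot x}\,e^{-tH}\,e^{-2d\theta(t)\,\e\cdot x}.
\end{equation}
For imaginary $t$, away from the poles of $\theta$, every factor is unitary.

\begin{proposition}\label{boost}
Fix $h\in C_c^\infty(0,\infty)$. Let $u$ and $v$ have norm at most one, and be supported in the strips $|\e\cdot x-d/2|\leq L$ and $|\e\cdot x+d/2|\leq L$, respectively. Then
$$\int_{-\delta}^\delta\widetilde h(id\tau)\,e^{im\tau}\ip u{G(i\tau)v}\,d\tau=\negl,$$
uniformly in $u,v,\e,m$, in each of the two cases
\begin{itemize}
\item[(3.1)] $\theta(t)=1/(4t)$, $L=d^{-1/3}$ and $0\leq m\leq d^2/12$,
\item[(3.2)] $\theta(t)=\frac14\coth t$, $L=d^{1/4}$ and $m=0$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mu$ be the spectral measure of $H$ for the pair $u,v$. Its total variation is at most one.

\step{The resolvent bound (Prop.~\ref{res})}
We have $R(\Lambda-w^2)=\int(w^2+E-\Lambda)^{-1}d\mu(E)$. If $E\geq\Lambda$, both zeros of the denominator are imaginary. If $E<\Lambda$, the zero in the right half plane is cancelled by a factor of $\beta$. Hence $\beta(w)R(\Lambda-w^2)$ is holomorphic for $\re w>0$ and bounded by $(\re w)^{-2}$. After multiplication by $e^{rw}$ it is of exponential type on $\re w\geq1/r$, and bounded by $3r^2$ on the boundary line. It is also bounded for large real $w$, because with $s=\sqrt{w^2-\Lambda}$ we get from \eqref{cos}
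$$|R(-s^2)|=\Bigl|\frac1s\int_r^\infty e^{-st}\ip u{\cos(t\sqrt H)v}\,dt\Bigr|\leq s^{-2}e^{-rs}.$$
The Phragm\'en--Lindel\"of principle, applied first in the two quadrants and then in the half plane, gives the claim.

\step{Reduction of Prop.~\ref{scalar} to an entire function}
Define
$$k_z(t)=\widetilde h(dt)\,a(t)\exp\Bigl(\frac{r^2}{4t}+(m-z)t\Bigr),$$
$$F(E)=\int_{-i\delta}^{i\delta}k_E(t)\,dt,\qquad \Phi(z)=\oint_{|t|=\delta}k_z(t)\,dt .$$
We have to show that $\int F\,d\mu=\negl$. By \eqref{htilde}, for every $j$,
\begin{equation}\label{k}
k_z(t)=\frac{a(t)}{(dt)^{j}}\int h^{(j)}(\xi)\exp\Bigl(\frac{r^2}{4t}+(m-\xi d-z)t\Bigr)d\xi .
\end{equation}
On the annulus $\delta/4\leq|t|\leq\delta$ the prefactor is $O(d^{-j/3})$. So $k_z(t)=\negl$ at all points of this annulus where the exponent has non-positive real part. For real $z=E$ this real part is
\begin{equation}\label{sign}
\Bigl(\frac{r^2}{4|t|^2}+m-\xi d-E\Bigr)\re t .
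\end{equation}
Note also that $k_E$ is bounded near $t=0$ in the half plane $\re t\leq0$, so the path defining $F$ may be moved to the left.

Let $0\leq E\leq2d^{10/3}$. The part $|t|\geq\delta/4$ of the path contributes $\negl$. We replace the rest by the left semicircle of radius $\delta/4$. There $r^2/(4|t|^2)\sim4d^{10/3}$, so \eqref{sign} is non-positive, and $F(E)=\negl$.

Let $E\geq d^{10/3}$. Moving the path to the left semicircle of radius $\delta$, we see that $F(E)+\Phi(E)$ is the integral over the right semicircle. There $r^2/(4|t|^2)\sim d^{10/3}/4$, so \eqref{sign} is again non-positive. Thus $F(E)=-\Phi(E)+\negl$, uniformly in $E$.

In particular the entire function $\Phi$ is bounded on $[0,\infty)$. For large $|z|$ we may integrate over $|t|=r/(2\sqrt{|z|})$, which gives $|\Phi(z)|\leq C_de^{r\sqrt{|z|}}$. So $\int\Phi\,d\mu=0$ by \eqref{PW}. For every $\rho\in[d^{10/3},2d^{10/3}]$ we conclude that
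\begin{equation}\label{low}
\int F\,d\mu=\int_{E\leq\rho}\Phi\,d\mu+\negl .
\end{equation}
The area integral of $|E-z|^{-1}$ over a disc of radius $\rho'$ is at most $2\pi\rho'$. Averaging over $\rho$, we therefore find a value for which
\begin{equation}\label{goodrho}
\oint_{|z|=\rho}\int\frac{d|\mu|(E)}{|E-z|}\,|dz|\leq4\pi .
\end{equation}
For this $\rho$ the integral on the right of \eqref{low} equals $-(2\pi i)^{-1}\oint_{|z|=\rho}\Phi(z)R(z)\,dz$.

\step{The estimate on the circle $|z|=\rho$}
For non-real $z$ on this circle and $\xi\in\operatorname{supp}h$ put
$$w=\sqrt{\Lambda-z},\qquad\omega=\sqrt{m-\xi d-z},$$
both with positive real part. Their moduli are of order $d^{5/3}$. We insert \eqref{k} in the definition of $\Phi$, and integrate for each $\xi$ over the circle $|t|=r/(2|\omega|)$, which lies in our annulus. On it,
$$\re\Bigl(\frac{r^2}{4t}+\omega^2t\Bigr)=r\re\omega\,\cos(\arg t+\arg\omega)\leq r\re\omega .$$
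Hence $|\Phi(z)|\leq\negl\sup_\xi e^{r\re\omega}$.

The number $\omega^2-w^2=m-\xi d-\Lambda$ is negative and $O(d^2)$. Moreover $\sum_{E<\Lambda}(\Lambda-E)^{3/2}\leq\Lambda S(\Lambda)=O(d^5)=O(|w|^3)$. Expanding in powers of $1/w$, we get
\begin{align}
r\re\omega&=r\re w+\tfrac r2(m-\xi d-\Lambda)\re\tfrac1w+O(1),\label{exp1}\\
-\log|\beta(w)|&=2S(\Lambda)\re\tfrac1w+O(1).\label{exp2}
\end{align}
By \eqref{seq} and (2.1), the sum of the two coefficients of $\re\frac1w$ is at most
$$\frac{r^3}{24}-\frac{rd^2}8+\frac{d^3}{12}-\frac{\xi rd}2+o(d^2)
=\frac{(r-d)^2(r+2d)}{24}-\frac{\xi rd}2+o(d^2).$$
This is negative for large $d$, because $\xi$ is bounded away from zero. Where $\re w\geq1/r$, Prop.~\ref{res} therefore gives $\Phi(z)R(z)=\negl$. Where $\re w<1/r$, \eqref{exp1} alone gives $\Phi(z)=\negl$, and we use \eqref{goodrho}. This proves Prop.~\ref{scalar}.

\step{Boosted states (Prop.~\ref{boost})}
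Let $\varepsilon=d^{-j}$ with $j\geq2$. Cut $u$ and $v$ along the strips $n\varepsilon\leq\e\cdot x<(n+1)\varepsilon$. On the $n$-th strip replace $\e\cdot x$ by $(n-1)\varepsilon$ in the left multiplier of \eqref{G}, and by $(n+1)\varepsilon$ in the right one. This changes $G(i\tau)$ in norm by $O(\min\{1,d\varepsilon/|\tau|\})$, and the integral by $O(d\varepsilon\log d)$.

What remains is a sum of polynomially many terms, in which $\ip u{G(i\tau)v}$ is replaced by
$$e^{r^2\theta(i\tau)}\ip{u'}{e^{-i\tau H}v'},\qquad r^2=2dd'-d^2 .$$
Here $u',v'$ are pieces of $u,v$, and $d'=d+O(L)$ is smaller than the distance between their supports. Since $r\leq d'$ and $r=d+O(L)$, each term is of the form \eqref{scalareq}. In case (3.1) we take $a=1$, and note that $d^2=r^2+O(d^{2/3})$. In case (3.2) we use
$$\tfrac14\coth t=\frac1{4t}+\frac t{12}+O(t^3).$$
We take $m=r^2/12$ and absorb the remainder in $a$, which is bounded since $r^2\delta^3=O(1)$. As $j$ was arbitrary, the claim follows.
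\end{proof}

\section{Sparse spectra and constant fields}\label{sec:main}

We can now prove the result described in the introduction.

\begin{proposition}\label{main}
Let $b>0$, let $V\in L^\infty(\R^2)$ be real, and let $B$ satisfy (B1) or (B2). Then each of (S1), (S2), (S3) is equivalent to each of the following:
\begin{itemize}
\item[(4.1)] The spectrum of $H$ is $b$-sparse.
\item[(4.2)] $V$ and $B$ are constant almost everywhere, and $|B|=b$.
\end{itemize}
\end{proposition}

The magnetic field will be handled with case (3.1), and the potential with case (3.2). The second part is the more delicate one. The contribution of a bounded region to the first order in $V$ has size $\tau/d$, and the second order has the same size $\tau^2$. We will therefore use the resulting identity twice. The first application shows that $V$ has some regularity, and with this regularity the second order term drops out.

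\begin{proof}
Clearly (4.2)$\Rightarrow$(S1)$\Rightarrow$(S2)$\Rightarrow$(S3). The implication (S3)$\Rightarrow$(4.1) follows from $S(\Lambda)=\frac12\int_{-\infty}^\Lambda N(E)(\Lambda-E)^{-1/2}dE$. From now on we assume (4.1), \eqref{norm} and \eqref{seq}.

\step{A lower bound for the energy along a segment}
Choose $\e=(1,0)$, $\theta(t)=1/(4t)$, and the gauge $A_1=0$, $A_2(x)=\int_0^{x_1}B(s,x_2)\,ds$. For real $\kappa$ we have $e^{i\kappa x_1}He^{-i\kappa x_1}=H-2\kappa D_1+\kappa^2$ in the sense of forms. The right side is an entire family of type (B) \cite[Chs.~VII, IX]{Kato}. Continuing to $i\kappa=d/(2t)$ we find that, between compactly supported vectors,
$$G(t)=\exp(-tH-d\,\partial_1)\qquad(\re t>0).$$
This is a contraction, because $tH+d\,\partial_1$ is accretive.

Let $v$ be a compactly supported Lipschitz function of norm one, vanishing unless $|x_1+d/2|\leq d^{-1/3}$. Put
$$v_\sigma=v(\cdot-\sigma d\,\e),\qquad\mathcal E=\int_0^1\hh(v_\sigma,v_\sigma)\,d\sigma .$$
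We claim that
\begin{equation}\label{energy}
\mathcal E\geq d^2/12-o(d).
\end{equation}

Let $h$ be a smooth probability density supported in $(0,\varepsilon)$. The function $q(t)=\widetilde h(dt)\ip{v_1}{G(t)v}$ is bounded by one and lies in the Hardy space $H^2$ of the right half plane. Hence
$$q(t)=\int_0^\infty\nu(m)e^{-mt}\,dm,\qquad\nu(m)=\frac1{2\pi}\int q(i\tau)e^{im\tau}\,d\tau .$$
By (3.1) and the decay of $\widetilde h$, we have $\nu(m)=\negl$ for $0\leq m\leq d^2/12$. The contribution of $m\geq d^2/12$, multiplied by $e^{d^2t/12}$, is thus an $H^2$-function with boundary values bounded by $1+\negl$. It follows that
\begin{equation}\label{upper}
|q(t)|\leq e^{-d^2t/12}+\negl\qquad(t>0).
\end{equation}

For a bound in the other direction let $t>0$ and $\psi_\sigma=\exp(-\sigma(tH+d\,\partial_1))v$. Differentiation in $\sigma$ gives $\Vert\psi_1\Vert^2=1-2X$ and $\re\ip{v_1}{\psi_1}=1-Y$, where
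$$X=t\int_0^1\hh(\psi_\sigma,\psi_\sigma)\,d\sigma,\qquad Y=t\re\int_0^1\hh(v_\sigma,\psi_\sigma)\,d\sigma .$$
From $\Vert\psi_1-v_1\Vert^2=2(Y-X)$ we get $X\leq Y$. The Schwarz inequality gives $Y^2\leq Xt\mathcal E$, and so $Y\leq t\mathcal E$. Since $1\geq\widetilde h(dt)\geq1-\varepsilon dt$, we obtain $\re q(t)\geq1-t(\mathcal E+\varepsilon d)$. Comparison with \eqref{upper} at $t=d^{-4}$ gives $\mathcal E\geq d^2/12-\varepsilon d-O(1)$. As $\varepsilon$ is arbitrary, this is \eqref{energy}.

\step{The magnetic field is constant}
Let $f_1,f_2\in C_c^\infty(\R)$ be real and normalized, with $f_1$ supported in $[-1,1]$. We take
$$v(x)=d^{1/6}f_1\bigl(d^{1/3}(x_1+d/2)\bigr)f_2(x_2)e^{i\alpha(x_2)},\qquad
\alpha'(x_2)=\frac1d\int_{-d/2}^{d/2}A_2(s,x_2)\,ds .$$
Then $\hh(v_\sigma,v_\sigma)=\int|v_\sigma|^2(A_2-\alpha')^2\,dx+O(d^{2/3})$. Integration over $\sigma$ averages $(A_2-\alpha')^2=O(d^2)$ over segments which differ from $[-d/2,d/2]$ by a shift of at most $d^{-1/3}$. Up to $O(d^{2/3})$ this average is the variance of $A_2$ on $[-d/2,d/2]$, namely
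$$\mathcal V_d(x_2)=\frac1{2d^2}\iint_{|s|,|s'|\leq d/2}\Bigl|\int_s^{s'}B(x_1,x_2)\,dx_1\Bigr|^2ds\,ds' .$$
So \eqref{energy} says that, for every $f_2$,
\begin{equation}\label{var}
\int f_2(x_2)^2\,\mathcal V_d(x_2)\,dx_2\geq d^2/12-o(d).
\end{equation}

Assume (B1), fix $\ell>0$, and put $\zeta(x_2)=2\ell-|\int_{-\ell}^\ell B\,dx_1|\in[0,2\ell]$. If $s$ and $s'$ lie on opposite sides of $[-\ell,\ell]$, the integrand in $\mathcal V_d$ is at most $|s-s'|^2-\zeta|s-s'|$. Otherwise it is at most $|s-s'|^2$. Thus $\mathcal V_d\leq d^2/12-\zeta d/8+O(1)$, and \eqref{var} forces $\zeta=0$ almost everywhere. As $\ell$ is arbitrary, $B$ equals $1$ or $-1$ along almost every horizontal line. After a rotation the same holds for vertical lines, so $B$ is constant.

Assume (B2). The averages of $B$ over long horizontal segments converge uniformly to an almost periodic function $B_0(x_2)$, which carries the Fourier coefficients of $B$ at vertical frequencies. Then $\mathcal V_d/d^2\to B_0^2/12$ uniformly, and \eqref{var} gives $|B_0|\geq1$. Being continuous, $B_0$ has constant sign, and its mean lies in $[-1,1]$. A non-negative almost periodic function with mean zero vanishes, so $B_0=1$ or $B_0=-1$. Rotating the coordinates, we see that all Fourier coefficients of $B$ at non-zero frequencies vanish, and $B=\pm1$.

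\step{Expansion around a cyclotron arc}
After complex conjugation, if necessary, $B=1$. We pass to the gauge $A=Jx/2$, so that $H=H_1+V$, and take $\theta(t)=\frac14\coth t$. Magnetic translations show that every translate of $V$ gives the same spectrum. Everything below therefore applies to these translates too.

For $0<|\tau|\leq\delta$, the classical trajectory of $H_1$ which leads from $-d\,\e/2$ to $d\,\e/2$ in time $\tau$ is
$$\gamma(s)=\frac d{2\sin\tau}\Bigl(\sin(2s-\tau)\,\e+\bigl(\cos(2s-\tau)-\cos\tau\bigr)J\e\Bigr).$$
Its canonical momentum $p=(\dot\gamma+J\gamma)/2$ equals $\frac d2\cot\tau\,\e+\frac d4J\e$ at $s=0$, and $\frac d2\cot\tau\,\e-\frac d4J\e$ at $s=\tau$. Consider the Weyl operators
$$(W_sf)(x)=e^{ip(s)\cdot(x-\gamma(s)/2)}f(x-\gamma(s)).$$
Since $H_1$ is quadratic, $W_se^{-isH_1}=e^{-isH_1}W_0$. Inserting the end points and $\theta(i\tau)=-\frac i4\cot\tau$, we find
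$$\Omega(\tau):=W_\tau^*e^{-i\tau H}W_0=U_+^*G(i\tau)U_-,$$
where $(U_\pm f)(x)=e^{\mp id\,J\e\cdot x/4}f(x\mp d\,\e/2)$ does not depend on $\tau$.

We write $s=\tau(1+\sigma)/2$ with $\sigma\in[-1,1]$, and $V_\sigma=W_s^*VW_s=V(\cdot+\gamma(s))$. The Dyson series gives, in operator norm,
$$\Omega(\tau)=e^{-i\tau H_1}-i\tau\,\Omega_1-\tau^2\Omega_2+O(|\tau|^3),$$
where
\begin{align*}
\Omega_1&=\frac12\int_{-1}^1e^{-i(\tau-s)H_1}V_\sigma e^{-isH_1}\,d\sigma,\\
\Omega_2&=\frac14\iint_{\sigma'<\sigma}e^{-i(\tau-s)H_1}V_\sigma e^{-i(s-s')H_1}V_{\sigma'}e^{-is'H_1}\,d\sigma'd\sigma .
\end{align*}
Put $\tau=\lambda/d$ and $\varphi(\lambda)=\widetilde h(i\lambda)$. At finite $d$, integrals over $\lambda$ extend over $|\lambda|\leq d^{1/3}$. Let $f,g$ be Schwartz functions. Cutting them off at $|\e\cdot x|=d^{1/4}$ costs $\negl$, so (3.2) gives $\int\varphi\,\ip g{\Omega f}\,d\lambda=\negl$. The term of order zero is negligible as well, since $\int_\R\varphi(\lambda)e^{-i\lambda H_1/d}d\lambda=2\pi h(-H_1/d)=0$. Hence
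\begin{equation}\label{star}
d\int\lambda\varphi(\lambda)\ip g{\Omega_1f}\,d\lambda=i\int\lambda^2\varphi(\lambda)\ip g{\Omega_2f}\,d\lambda+O(1/d),
\end{equation}
uniformly in $\e$, and for $g$ in bounded sets of Schwartz space.

\step{Averaging over directions}
For decaying $V$, the left side of \eqref{star} tends to a filtered X-ray transform, as in high-velocity inverse scattering \cite{EW}. For bounded $V$ we first have to average over $\e$. Let $g_\e$ be a Schwartz function depending smoothly on $\e$, such that the Fourier transforms of $\overline{g_\e}f$ and $\overline gf$ agree on the line $\e\cdot\eta=0$. We claim that
\begin{equation}\label{inv}
-4\pi^2\ip g{(M(D)V)f}=\lim_{d\to\infty}\int d\e\int\lambda^2\varphi(\lambda)\ip{g_\e}{\Omega_2f}\,d\lambda,
\end{equation}
where $M(\eta)=h'(|\eta|/4)/|\eta|$.

For $y\in\R^2$ and $|s_1|,|s_2|\leq1$ put
$$I(y,s_1,s_2)=\int d\e\ \ip{e^{is_2H_1}g_\e}{V(\cdot+y_1\e+y_2J\e)\,e^{-is_1H_1}f}.$$
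Each derivative of $I$ is bounded by a multiple of $\Vert V\Vert_\infty$, since translations can be moved onto the Schwartz functions. The same is true if $y$ is written in polar coordinates, because a rotation of $y$ can be absorbed in the integration variable $\e$. With $\ell=\sigma d/2$, the left side of \eqref{star} for $g_\e$, integrated over $\e$, is
\begin{equation}\label{lhs}
\int_{-d/2}^{d/2}d\ell\int\lambda\varphi(\lambda)\,I(y,s,\tau-s)\,d\lambda,\qquad y=(\ell c_1,\lambda c_2),
\end{equation}
where
$$c_1=\frac{\sin\sigma\tau}{\sigma\sin\tau}\geq1,\qquad c_2=\frac{\cos\sigma\tau-\cos\tau}{2\tau\sin\tau}.$$
These are smooth functions of $(\sigma,\tau)$, even in $\tau$, and equal to $1$ and $1/4$ at the origin.

We next show that, at fixed $\ell$ and uniformly in $d$,
\begin{equation}\label{dom}
\bigl|\partial_\lambda^3I(y,s,\tau-s)\bigr|\leq C\Vert V\Vert_\infty\frac{(1+|\lambda|)^3}{1+\ell^2}.
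\end{equation}
For $|\ell|\leq1$ this holds because the $\lambda$-derivatives of $y$ are bounded. For $|\ell|\geq1$ put $\kappa=\lambda/\ell$, so that $\tau=\sigma\kappa/2$ and $y/\ell=(c_1,\kappa c_2)$. This vector has length at least one, its length is even in $\kappa$, and its $\kappa$-derivatives of positive order are bounded. Consequently the four variables $|y|$, $\arg y$, $s$, $\tau-s$ have first $\lambda$-derivatives $O((1+|\lambda|)/|\ell|)$, second derivatives $O(1/|\ell|)$, and third derivatives $O(1/\ell^2)$. The chain rule gives \eqref{dom}.

Since $h$ vanishes near zero, $\lambda\varphi=\Psi'''$ with a Schwartz function $\Psi$. We integrate by parts three times in \eqref{lhs}, with boundary terms $\negl$. By \eqref{dom} and dominated convergence, \eqref{lhs} tends to
\begin{equation}\label{lim}
-\iint_{\R^2}\Psi(\lambda)\,\partial_\lambda^3I\bigl((\ell,\lambda/4),0,0\bigr)\,d\lambda\,d\ell .
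\end{equation}
The bound \eqref{dom} holds for every bounded $V$, so \eqref{lim} is continuous under bounded convergence of $V$ almost everywhere. It therefore suffices to evaluate it for Schwartz functions $V$. In that case we undo the integration by parts and pass to Fourier transforms. The $\ell$-integral restricts the frequency to $\eta=\kappa J\e$, and $\int\lambda\varphi(\lambda)e^{i\kappa\lambda/4}d\lambda=-2\pi ih'(\kappa/4)$. Thus \eqref{lim} equals
$$-i\int d\e\int_0^\infty h'(\kappa/4)\,\widehat V(\kappa J\e)\,\widehat{\overline gf}(-\kappa J\e)\,d\kappa=-4\pi^2i\,\ip g{(M(D)V)f}.$$
Together with \eqref{star} this proves \eqref{inv}.

\step{First application: regularity of $V$}
Fix a Schwartz function $f\neq0$ with $\widehat f$ supported in the unit disc. Fix $h\in C_c^\infty(\frac12,\infty)$ with $h'\neq0$ on $[1,4]$. Then $M$ is supported in $|\eta|>2$ and has no zeros in $4\leq|\eta|\leq16$. Let $\chi\in C_c^\infty(-2,2)$ be real, even, and equal to one on $[-1,1]$. By the support property of $\widehat f$, the family $g_\e=\chi(\e\cdot D)g$ is admissible in \eqref{inv}.

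Let $k\geq1$, and let $\widehat g$ be supported in $|\eta|\geq k$. For such $\eta$ the set of $\e$ with $|\e\cdot\eta|\leq2$ has measure $O(1/k)$. By Plancherel's theorem and the Schwarz inequality, $\int\Vert g_\e\Vert\,d\e\leq Ck^{-1/2}\Vert g\Vert$. We now replace $h$ by $h(\cdot/k)$. This turns $M$ into $k^{-2}M(\cdot/k)$, and multiplies $\int_\R\lambda^2|\varphi|\,d\lambda$ by $k^{-2}$. Since the norm of $\Omega_2$ is at most $\Vert V\Vert_\infty^2$, \eqref{inv} yields
\begin{equation}\label{reg}
|\ip g{(M(D/k)V)f}|\leq Ck^{-1/2}\Vert V\Vert_\infty^2\Vert g\Vert .
\end{equation}
We may take $g=(M(D/k)V)f$, and do the same for every translate of $V$. As $|f|$ is bounded below on some disc, we obtain $\uloc{M(D/k)V}=O(k^{-1/2})$. Here $\uloc\cdot$ is the supremum of the $L^2$-norms over unit discs.

Let $\chi_0\in C_c^\infty(\R^2)$ equal one for $|\eta|\leq8$ and vanish for $|\eta|\geq16$. Then $\chi_0(\eta)-\chi_0(2\eta)$ is the product of $M$ with a function in $C_c^\infty$. Convolution with an integrable function is bounded in $\uloc\cdot$ by its $L^1$-norm. Summing over dyadic $k$, we therefore get
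$$\uloc{V-\chi_0(2^{-j}D)V}=O(2^{-j/2}).$$
So $V$ is a limit in this norm of bounded Lipschitz functions. In particular, for every Schwartz function $f$, the map $y\mapsto V(\cdot+y)f$ is uniformly continuous and has relatively compact range in $L^2$.

\step{Second application: $V$ is constant}
Now let $f$ be a real Gaussian, and fix $\e$. On compact subsets of $L^2$, $e^{-isH_1}$ tends uniformly to the identity as $s\to0$. With $X_d(\lambda)=\frac12\int_{-1}^1V_\sigma f\,d\sigma$ we therefore have, uniformly in $\lambda$,
$$\Omega_1f=X_d(\lambda)+o(1),\qquad\ip f{\Omega_2f}=\tfrac12\Vert X_d(\lambda)\Vert^2+o(1).$$
The maps $X_d$ take their values in one compact set of real functions. They are equicontinuous, because $\partial_\lambda y$ is bounded in \eqref{lhs}. So every subsequence has a further subsequence which converges, locally uniformly in $\lambda$, to a bounded continuous map $X$.

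Divide \eqref{star} by $d$ and pass to this limit. For every real Schwartz function $g$ and every $h$ we get
$$\int_\R\widetilde h(i\lambda)\,\lambda\ip g{X(\lambda)}\,d\lambda=0 .$$
The Fourier transform of $\lambda\ip g{X(\lambda)}$ thus vanishes on an open half line. Since this function is real, its Fourier transform vanishes on the opposite half line too, and the function is a polynomial. As $X$ is bounded, it must be constant. But $\int_\R\lambda^2\varphi\,d\lambda=0$, and hence
$$\int\lambda^2\varphi(\lambda)\ip f{\Omega_2f}\,d\lambda\longrightarrow0\qquad\text{for every }\e\text{ and }h.$$

We use \eqref{inv} with $g_\e=g=f$. By dominated convergence $\ip f{(M(D)V)f}=0$, and the same holds for all translates of $V$. In other words, the convolution of the bounded function $M(D)V$ with a Gaussian vanishes. Convolution with a Gaussian is injective on $L^\infty$, since its Fourier transform has no zeros (see \cite{Wie}, or \cite[Props.~1 and 4]{KLSW} for the phase space form). So $M(D)V=0$ for every $h$. At any given $\eta\neq0$ we can arrange that $M(\eta)\neq0$. Hence $\widehat V$ is supported at the origin, and the bounded function $V$ is constant.
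\end{proof}

\section{Limits of the hypotheses}

Two explicit operators show that the bounds on $V$ and on $B$ cannot simply be omitted from Prop.~\ref{main}.

\begin{proposition}
There is a smooth non-constant $V$, bounded below, with $\spec(H_b+V)=\spec H_b$.
\end{proposition}
\begin{proof}
Take $V=2b^2|x|^2-2b$. In the symmetric gauge,
$$H_b+V=-\Delta+\tfrac94b^2|x|^2-b\,Jx\cdot D-2b .$$
On the oscillator state with $n_+$ and $n_-$ circular quanta, the angular momentum $Jx\cdot D$ equals $n_+-n_-$. The eigenvalues are therefore
$$3b(n_++n_-+1)-b(n_+-n_-)-2b=b\bigl(2(n_++2n_-)+1\bigr),$$
and these are exactly the Landau levels.
\end{proof}

\begin{proposition}
Without a restriction on $B$, (S2) does not imply (S1).
\end{proposition}
\begin{proof}
For $B=2b$ and $V=-b$ the spectrum consists of every second Landau level of $H_b$. Listing each of its points twice gives (S2).
\end{proof}

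In the second example the fields are still constant. We do not know whether non-constant bounded fields can produce a spectrum without finite accumulation points, nor whether (S1) forces a bounded $B$ to be constant when neither (B1) nor (B2) is assumed. Prop.~\ref{main}, applied with $b=\Vert B\Vert_\infty>0$, shows that any such example must satisfy
$$\limsup_{E\to\infty}\ E^{-1/2}\Bigl(N(E)-\frac E{2\Vert B\Vert_\infty}\Bigr)>0 .$$

\section{Extension to more degrees of freedom}

Let $H_b^{(n)}$ be the sum of $n$ copies of $H_b$, acting in the $n$ coordinate planes of $\R^{2n}$. Its spectrum is again a progression with step $2b$. One may think of $n$ distinguishable particles in the plane, and then the potential below includes any bounded interaction between them.

\begin{proposition}
Let $V\in L^\infty(\R^{2n})$ be real. If the spectrum of $H_b^{(n)}+V$ is $b$-sparse, then $V$ is constant.
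\end{proposition}

\begin{proof}
The dimension played no role in Props.~\ref{res}--\ref{boost}. Let $\e$ run through the unit circle of one coordinate plane, and let $\eta'$ and $D'$ be the components of $\eta$ and $D$ in that plane. The arc $\gamma$ stays in this plane. The proofs of \eqref{star} and \eqref{inv} are unchanged, with $M(D')$ in place of $M(D)$ and the hyperplane $\e\cdot\eta=0$ in place of the line.

We obtain \eqref{reg} for all Schwartz functions $g$ with $\widehat g$ supported in $|\eta'|\geq k$. The function $(M(D'/k)V)f$ lies in the $L^2$-closure of these, so its norm is again $O(k^{-1/2})$. Thus $\chi_0(2^{-j}D')V\to V$ in $\uloc\cdot$, now defined with unit balls. Smoothing successively in all $n$ planes, we see that $V$ is a limit in this norm of bounded Lipschitz functions. The last step of the proof of Prop.~\ref{main} then gives $M(D')V=0$ for every $h$ and every coordinate plane. So $\widehat V$ is supported at the origin, and $V$ is constant.
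\end{proof}

\end{document}
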